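\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{openproblem}{Open problem}

\title{On Gr\"unbaum's problem beyond symmetric configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A20, 94A34.}
\keywords{Gr\"unbaum's covering problem, rate-distortion, Lov\'asz umbrella, symmetric configurations.}

\begin{document}

\begin{abstract}
Let $g_n$ be the least number such that every set of diameter $1$ in $\R^n$ can be covered by $g_n$ balls of diameter $1$. Using a twelve-point configuration in $\R^3$ with pentagonal symmetry, we prove that
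\[g_n\ge 1.16056^n\]
for all large $n$. The best previous base, $1.160497\ldots$, was obtained by Arman, Bondarenko, Prymak and Radchenko from sets invariant under coordinate permutations, and they asked for the optimal base for such sets. We show that, rounded to twenty decimal places, it is $1.16049783135139871712$. Consequently, permutation-invariant sets fall short of $g_n$ by an exponential factor.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded set $A\subset\R^n$, write $N_{\rm cov}(A,r)$ for the least number of Euclidean balls of radius $r$ that cover $A$. Gr\"unbaum's problem~\cite{G} concerns the growth of
\[
g_n:=\sup_{\diam A=1}N_{\rm cov}(A,1/2).
\]
Bourgain and Lindenstrauss~\cite{BL} showed that $g_n$ grows exponentially and that $g_n\le(\sqrt{3/2}+o(1))^n$. Arman, Bondarenko and Prymak~\cite{ABP} obtained the lower bound $(2/\sqrt3-o(1))^n$ from a random spherical set.

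The best lower bound so far is due to Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}. Let $g_n^{\rm sym}$ be the same supremum, restricted to finite sets invariant under all permutations of the coordinates. For a real random variable $X$, let $D(X)$ be the maximum of $\E(X-X')^2$ over couplings of $X$ with a copy $X'$, and put
\[
R_X(\Delta):=\inf_{Y:\ \E(X-Y)^2\le\Delta}I(X;Y),\qquad \alpha(X):=R_X(D(X)/4),
\]
where $I$ is the mutual information. Let $\alpha_0$ be the supremum of $\alpha(X)$ over finitely supported $X$. By~\cite[Theorem~2]{ABPR},
\begin{equation}\label{eq:ABPR}
\lim_{n\to\infty}(g_n^{\rm sym})^{1/n}=e^{\alpha_0}.
\end{equation}
Two-point distributions give $e^{\alpha_0}\ge1.160235457\ldots$~\cite[Theorem~1]{ABPR}, and a numerical three-point example gives $e^{\alpha_0}>1.160497831351$.

Our main result improves these lower bounds for $g_n$.

\begin{theorem}\label{thm:main}
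We have
\[\liminf_{n\to\infty}g_n^{1/n}>1.16056.\]
\end{theorem}

As in~\cite{ABPR}, the sets consist of all words with prescribed letter frequencies, but the letters are now points of $\R^3$. The alphabet consists of the origin, the five ribs of Lov\'asz's umbrella~\cite{L} (up to rounding), and six points on the other side of the origin.

The gain in the base is small, but no permutation-invariant set can achieve it. Open problem~1 of~\cite{ABPR} asks for the value of $\alpha_0$ and the behaviour of extremizing sequences. To our knowledge, the only upper bound available was $e^{\alpha_0}\le\sqrt{3/2}=1.2247\ldots$. Put
\[
\beta:=1.160497831351398717113550364512,
\]
a number taken from the data of the three-point example in~\cite{ABPR}.

\begin{theorem}\label{thm:sym}
We have
\[\beta+2\cdot10^{-21}<e^{\alpha_0}<\beta+8\cdot10^{-21}.\]
\end{theorem}

Together with~\eqref{eq:ABPR}, the two theorems separate the problems.

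\begin{corollary}
For all sufficiently large $n$, we have $g_n\ge1.00005^n\,g_n^{\rm sym}$.
\end{corollary}

No finitely supported distribution attains $\alpha_0$, by~\cite[Proposition~4]{ABPR}. The supremum is attained once infinitely many atoms are allowed.

\begin{proposition}\label{prop:ext}
If $X_k$ are finitely supported and $\alpha(X_k)\to\alpha_0$, then, after affine changes of the $X_k$, a subsequence converges in the quadratic Wasserstein distance to some $X$ with $\alpha(X)=\alpha_0$. Every $X$ of finite variance with $\alpha(X)=\alpha_0$ is purely atomic and has infinitely many atoms.
\end{proposition}

We obtain neither a closed form for $\alpha_0$ nor uniqueness of the extremal distribution. We also do not determine the growth rate of $g_n$.

\begin{openproblem}
Does $g_n^{1/n}$ converge? If so, where in $(1.16056,\sqrt{3/2}\,]$ is its limit?
\end{openproblem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:pent}, Theorem~\ref{thm:sym} in Section~\ref{sec:sym}, and Proposition~\ref{prop:ext} in Section~\ref{sec:ext}. The use of Gaussian sums as certificates comes from rate-distortion duality~\cite{Cs,Fix}, and was brought to this problem in~\cite{ABPR}. Every numerical inequality below is reduced to finitely many evaluations of explicit elementary functions.

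\section{The pentagon construction}\label{sec:pent}

\subsection{Vector alphabets}
The following is a vector version of the lower bound in~\cite{ABPR}. The function $\psi$ plays the role of a Kantorovich potential.

\begin{lemma}\label{lem:words}
Let $\mathcal X\subset\R^d$ be finite, and let $w\colon\mathcal X\to(0,\infty)$ and $\psi\colon\mathcal X\to\R$ satisfy
\begin{align}
\langle x,x'\rangle+\psi(x)+\psi(x')&\ge0\qquad(x,x'\in\mathcal X),\label{eq:psi}\\
C(y):=\sum_{x\in\mathcal X}w(x)e^{-|x-y|^2}&\le1\qquad(y\in\R^d).\label{eq:C}
\end{align}
Suppose that $V:=\sum_xw(x)e^{-|x|^2/2-\psi(x)}>1$. Then $\liminf g_n^{1/n}\ge V^{1/d}$. If $d=1$, the same holds for $g_n^{\rm sym}$.
\end{lemma}

\begin{proof}
Put $\varphi(x)=|x|^2/2+\psi(x)$ and $p(x)=w(x)e^{-\varphi(x)}/V$. Choose integers $N_x$ with sum $N$ and $N_x/N\to p(x)$. Let $T\subset\R^{dN}$ consist of the words in which each $x$ occurs $N_x$ times, and put
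\[\rho^2=\sum_xN_x\varphi(x),\qquad W=\prod_xw(x)^{N_x}.\]
By~\eqref{eq:psi}, $|x-x'|^2\le2\varphi(x)+2\varphi(x')$, so $\diam T\le2\rho$. Multiplying $N$ instances of~\eqref{eq:C} gives $W\sum_{z\in T}e^{-|z-y|^2}\le1$ for every $y\in\R^{dN}$. Hence a ball of radius $\rho$ contains at most $e^{\rho^2}/W$ points of $T$. By Stirling's formula,
\[
N_{\rm cov}(T,\diam(T)/2)\ge|T|We^{-\rho^2}=V^N|T|\prod_xp(x)^{N_x}=V^Ne^{o(N)}.
\]
It remains to note that $g_n$ is nondecreasing in $n$, and that $T$ is permutation-invariant when $d=1$.
\end{proof}

Let $u_j=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5)$ for $0\le j\le4$. We use the following twelve points of $\R^2\times\R$.
\begin{equation}\label{eq:config}
\begin{array}{c|c|c}
x&w(x)&\psi(x)\\ \hline
(0,\ 0)&0.72488&0\\
(1.325u_j,\ 1.1918)&0.66565\,e^{1.325^2}/5&0\\
(0,\ -1.49)&0.89&1.7758\\
(2.6u_j,\ -1.1)&0.0056\,e^{2.6^2}/5&4.1
\end{array}
\end{equation}

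\subsection{The Gaussian sum}
Write $\gamma(t)=e^{-t^2}$. We shall use the following interpolation rule. Let $U>0$ be such that $\log U(\zeta)+\zeta^2$ is convex. This holds for positive combinations of translates of $\gamma$, and for suprema of such combinations. Then, for $d_1,d_2\ge0$,
\begin{equation}\label{eq:interp}
U(\zeta_i)\le1-d_i^2\ \text{ and }\ 0\le\zeta_2-\zeta_1\le d_1+d_2
\quad\Longrightarrow\quad U\le1\text{ on }[\zeta_1,\zeta_2].
\end{equation}
Indeed, at $(1-t)\zeta_1+t\zeta_2$ convexity gives
\[\log U\le-(1-t)d_1^2-td_2^2+t(1-t)(d_1+d_2)^2=-((1-t)d_1-td_2)^2.\]

\begin{lemma}\label{lem:gauss}
The weights in~\eqref{eq:config} satisfy~\eqref{eq:C}.
\end{lemma}

\begin{proof}
Write $y=(\eta\cos\theta,\eta\sin\theta,\zeta)$ with $\eta\ge0$, and put $\xi=\eta^2$. For $z\ge0$, the function $\theta\mapsto\frac15\sum_je^{z\cos(\theta-2\pi j/5)}$ has nonnegative Fourier coefficients. Its maximum is therefore its value at $\theta=0$, namely
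\[
M(z):=\tfrac15\bigl(e^z+2e^{z\cos(2\pi/5)}+2e^{z\cos(4\pi/5)}\bigr).
\]
Hence
\[
C(y)\le\overline C(\zeta):=\sup_{\eta\ge0}e^{-\xi}\bigl(a+b\,M(2.65\eta)+c\,M(5.2\eta)\bigr),
\]
where
\begin{gather*}
a=0.72488\gamma(\zeta)+0.89\gamma(\zeta+1.49),\\
b=0.66565\gamma(\zeta-1.1918),\qquad c=0.0056\gamma(\zeta+1.1).
\end{gather*}

\noindent\emph{Step 1: majorants for $M$.}
Write $M(z)=\sum m_kz^k/k!$. All $m_k$ are nonnegative, and
\[(m_0,\dots,m_6)=(1,0,\tfrac12,0,\tfrac38,\tfrac1{16},\tfrac5{16}).\]
For $k\ge7$ we have $m_k\le1/5$ if $k$ is odd and $m_k\le5/16$ if $k$ is even. Given $\lambda>0$, put $z_0=0.97\lambda$ and apply $2z^{2k+1}\le z_0z^{2k}+z^{2k+2}/z_0$ to the odd powers. This gives
\begin{gather*}
M(\lambda\eta)\le P_\lambda(\xi):=1+\sum_{k\ge1}p_k(\lambda)\frac{\xi^k}{k!},\\
p_k(\lambda)=\frac{k!\,\lambda^{2k}}{(2k)!}\Bigl(m_{2k}+\frac{z_0m_{2k+1}}{4k+2}+\frac{k\,m_{2k-1}}{z_0}\Bigr).
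\end{gather*}
The two sides and their first derivatives agree at $\xi_0=0.97^2$. The stated values and bounds for $m_k$ give $p_1(2.65)=1.755625$, $p_2(2.65)<1.61$, and
\begin{equation}\label{eq:pk}
p_k(2.65)<1.25,\qquad p_k(5.2)<400\qquad(k\ge3).
\end{equation}
Only $k\le4$ and $k\le8$, respectively, need to be checked, because for $k\ge4$ the ratio of consecutive upper bounds is at most $\frac{\lambda^2}{4k+2}\cdot\frac{k+1}k$.

We also have
\begin{equation}\label{eq:lin}
M(2.65\eta)\le1+1.755625(e^\xi-1),\qquad M(5.2\eta)\le1+177(e^\xi-1).
\end{equation}
The first inequality follows by comparing coefficients. For the second, the increasing function $(M(5.2\eta)-1)/\eta^2$ is less than $150$ at $\eta=1.4$, which settles $\eta\le1.4$. Since $e^{-z}M(z)$ decreases, $e^{-\xi}M(5.2\eta)$ is at most $123$ for $1.4\le\eta\le2$ and at most $173$ for $\eta\ge2$. On these ranges $177(1-e^{-\xi})$ exceeds $152$ and $173$, respectively.

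\smallskip\noindent\emph{Step 2: the range $\zeta\le0.75$.}
By~\eqref{eq:lin}, $\overline C\le\max(A,B)$, where
\[A=a+b+c,\qquad B=1.755625\,b+177c.\]
The following tables give values rounded upwards, together with admissible numbers $d$ for~\eqref{eq:interp}.
{\small\[
\begin{array}{c|cccccccc}
\zeta&-1.49&-1.33&-1.27&-1.2&-1.05&-0.7&-0.3&0\\ \hline
A&.9741&.9976&.99942&.9977&.9841&.9443&.9534&.9841\\
d&.15&.04&.023&.047&.12&.23&.2&.12
\end{array}
\]
\[
\begin{array}{c|ccccc}
\zeta&-1.1&-0.9&-0.2&0.5&0.75\\ \hline
B&.9974&.968&.61&.81&.9938\\
d&.05&.15&.6&.4&.07
\end{array}
\]}%
Each function increases to the left of its first node. Thus $B\le1$ for $\zeta\le0.75$, and $A\le1$ for $\zeta\le0$.

For $\zeta\ge0$ put $N(\zeta)=e^{\zeta^2}(1-A(\zeta))$. Then $N''=4e^{\zeta^2}(\frac12+\zeta^2-K)$, where $K$ is obtained from $A$ by multiplying each of its four Gaussians by the square of its centre. On $[0,0.45]$ the function $K$ is convex, with $K(0)<0.446$ and $K(0.45)<0.592$, so $K\le0.446+0.33\zeta$. For $\zeta\ge0.45$ we have
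\[K'\le0.66565\cdot1.1918^2\sqrt{2/e}<2\zeta.\]
It follows that $N''\ge0.1$ on $[0,\infty)$. Now $A(0.32)\approx0.999983$ and $A'(0.32)\approx0.00018$, so $N(0.32)>10^{-5}$ and $|N'(0.32)|<10^{-3}$. Hence $N>10^{-5}-10^{-6}/0.2>0$ on $[0,\infty)$.

This proves $\overline C\le1$ for $\zeta\le0.75$. Since $A(0.75)<0.97$, we also have $\overline C(0.75)\le1-0.07^2$.

\smallskip\noindent\emph{Step 3: the range $\zeta\ge0.75$.}
For each pair $(\zeta,d)$ in the table below, we show that $\overline C(\zeta)\le1-d^2$. It suffices to prove that
\[f(\xi):=(1-d^2)e^\xi-a-bP_{2.65}(\xi)-cP_{5.2}(\xi)\]
is nonnegative for $\xi\ge0$. Here $1-d^2>0.98$, $b<0.67$ and $c<0.0002$, so~\eqref{eq:pk} gives $f'''>0$. Therefore $f$ lies above its Hermite interpolant with nodes $0,\xi_0,\xi_0$:
\[f(\xi)\ge f_0+f_1(\xi-\xi_0)+f_2(\xi-\xi_0)^2\qquad(\xi\ge0),\]
where $f_0=f(\xi_0)$, $f_1=f'(\xi_0)$ and $f_2=(f(0)-f_0+f_1\xi_0)/\xi_0^2$. At $\xi_0$, the closed formula for $M$ gives
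\[
P_{2.65}\approx3.5496465,\quad P_{2.65}'\approx3.889712,\quad P_{5.2}\approx32.9256,\quad P_{5.2}'\approx84.7005,
\]
and $e^{\xi_0}\approx2.5622864$. We obtain the following rounded values.
\[
\begin{array}{c|ccccc}
\zeta&0.9&1.04&1.08&1.1&1.15\\ \hline
d&.11&.032&.009&.012&.042\\
f_0&.0325&.00152&.000020&.000222&.00391\\
f_1&.145&.0246&.00096&-.0093&-.0299\\
f_2&.175&.139&.131&.128&.122
\end{array}
\]
In every column $f_1^2<4f_0f_2$, so $f>0$. Together with the node $0.75$ from Step~2, rule~\eqref{eq:interp} gives $\overline C\le1$ on $[0.75,1.15]$.

Finally, for $\zeta\ge1.15$ the functions $a$ and $c$ decrease, while $b(\zeta)\le e^{0.0418^2}b(1.15)$. Hence $\overline C(\zeta)\le e^{0.0418^2}(1-0.042^2)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\langle u_i,u_j\rangle\ge-\cos(\pi/5)>-0.80902$, condition~\eqref{eq:psi} for~\eqref{eq:config} follows from
\begin{align*}
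1.1918^2&>0.80902\cdot1.325^2,&1.7758&>1.49\cdot1.1918,\\
4.1&>0.80902\cdot1.325\cdot2.6+1.1\cdot1.1918,&8.2&>2.6^2.
\end{align*}
Condition~\eqref{eq:C} is Lemma~\ref{lem:gauss}. Moreover,
\begin{align*}
V&=0.72488+0.66565e^{0.16761888}+0.89e^{-2.88585}+0.0056e^{-1.325}\\
&>0.72488+0.7871216+0.0496685+0.0014884=1.5631585,
\end{align*}
whereas $1.16056^3<1.5631578$. Apply Lemma~\ref{lem:words} with $d=3$.
\end{proof}

\section{The symmetric constant}\label{sec:sym}

\subsection{Chains of intervals}
We allow arbitrary real variables $Y$ in the definition of $R_X$. By quantization, this gives the same $\alpha(X)$ as the finitely supported variables used in~\cite{ABPR}. For a finite positive measure $Q$ on $\R$, of mass $|Q|$, put
\[q=Q*\gamma,\qquad G(x)=e^{x^2/2}q(x),\qquad\Lambda(x)=x^2+\log q(x).\]
The function $\Lambda$ is convex, being the logarithm of a Laplace transform. Recall the standard identity
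\begin{equation}\label{eq:F}
F(X):=\inf_Y\bigl\{I(X;Y)+\E(X-Y)^2\bigr\}=\inf_Q\bigl\{\log|Q|-\E\log q(X)\bigr\}.
\end{equation}
It holds because $I(X;Y)$ is the least average relative entropy of the conditional law of $Y$ with respect to a fixed law $Q/|Q|$, and for fixed $Q$ the best conditional law is $\gamma(x-y)Q(dy)/q(x)$.

Put $\cL(X)=F(X)-D(X)/4$. Clearly $\cL(X)\le\alpha(X)$. If $\alpha(X)>0$, the convex function $R_X$ has a supporting line of slope $-s<0$ at $D(X)/4$, and then $\cL(\sqrt sX)=\alpha(X)$. Thus $\alpha_0=\sup_X\cL(X)$.

We say that $Q$ \emph{controls} an interval $[a,b]$, possibly a single point, if
\[
q(a)q(b)\ge e^{-(b-a)^2/2},\qquad\text{equivalently,}\qquad G(a)G(b)\ge e^{ab}.
\]
We call $u=b-a$ the length of the interval and $\sigma=a+b$ its \emph{sum}. A \emph{chain} is a nested family of closed intervals $J(u)$, $u\ge0$, where $J(u)$ has length $u$. The sum $\sigma(u)$ of $J(u)$ is a $1$-Lipschitz function of $u$.

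By the rearrangement inequality, $D(X)$ is attained by the antitone coupling $(X,X')$, which pairs the quantiles of orders $t$ and $1-t$. The intervals with endpoints $X,X'$ are nested, so for finitely supported $X$ they belong to a chain. By~\eqref{eq:F},
\begin{equation}\label{eq:L}
\cL(X)\le\log|Q|-\tfrac12\,\E\log\bigl(q(X)q(X')e^{(X-X')^2/2}\bigr).
\end{equation}
If $Q$ controls every interval of the chain, then $\cL(X)\le\log|Q|$. For the upper bound in Theorem~\ref{thm:sym}, it is therefore enough to control an arbitrary chain with mass at most $\beta+7.7\cdot10^{-21}$.

\begin{lemma}\label{lem:tools}
The following statements and their translates and reflections hold.
\begin{enumerate}
\item[(a)] If $Q$ controls an interval, it controls every longer interval with the same sum.
\item[(b)] For $\omega>0$, the measure $e^{\omega^2/16}\delta_{\omega/4}$ controls all intervals with $0\le\sigma\le\omega$.
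\item[(c)] For $U\ge1$, the intervals of a given chain with $u\ge U$ are controlled by a measure of mass at most $3e^{-U^2/4}$.
\item[(d)] Let $v=b-a\ge2.3$ and $A>0$. Suppose that $Aq(b)\ge e^{-v^2/2}$ and that $q(a-z)\ge Ae^{-z^2-4vz/3}$ for $z\ge0$. Then $Q+\frac A6\delta_a$ controls $[a-z,b]$ for $0\le z\le2v-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Control means that $\Lambda(\frac{\sigma-u}2)+\Lambda(\frac{\sigma+u}2)\ge\sigma^2/2$. Convexity of $\Lambda$ gives (a). In (b) we have $\Lambda(x)=\omega x/2$.

For (c), place mass $e^{-v^2/4}$ at each endpoint of $J(v)$. If $J(v+z)=[a,b]$, then $q(a)q(b)\ge e^{-v^2/2-z^2}\ge e^{-(v+z)^2/2}$ for $0\le z\le2v$. Do this for $v=U,3U,9U,\dots$.

For (d), we need $e^{-vz/3}+e^{vz}/6\ge e^{z^2/2}$. By the weighted arithmetic-geometric mean inequality, the left side is at least each of
\[\tfrac43\,2^{-1/4},\qquad\tfrac2{\sqrt6}\,e^{vz/3},\qquad\tfrac16\,e^{vz}.\]
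These three bounds suffice on $[0,0.4]$, $[0.4,1]$ and $[1,2v-1]$, respectively. In each case it is enough to compare logarithms at the endpoints.
\end{proof}

\subsection{Three measures}
If $Q$ has mass $k_je^{-\lambda_j^2/4}$ at $\lambda_j/2$, then
\begin{equation}\label{eq:G}
G(x)=\sum_jk_je^{-(x-\lambda_j)^2/2}.
\end{equation}
A positive combination of $m$ translates of a Gaussian has at most $2m-1$ critical points. Indeed, up to a nonvanishing factor, its derivative is a sum of $m$ exponentials with linear coefficients, and Rolle's theorem applies. Such a combination therefore has at most $m$ local maxima and at most $m-1$ local minima.

Define $Q_1$ and $Q_2$ by
\begin{align*}
G_1(x)&=1.0889\,e^{-(x-0.46)^2/2}+0.7835\,e^{-(x-2.7)^2/2},\\
G_2(x)&=1.05877\bigl(e^{-(x-0.39)^2/2}+e^{-(x-2.8399)^2/2}\bigr).
\end{align*}
Then $|Q_1|<1.15943$ and $|Q_2|<1.160245$.

We have $(\log G_1)''=-1+2.24^2p(1-p)$, where $p(x)$ is the share of the second term in $G_1(x)$. On $[0,1.58]$, $p$ increases and stays below $1/2$, so $(\log G_1)'$ is convex. It is negative at $1.58$, so the minimum of $G_1$ on this interval is at an endpoint. Both $G_1(0)$ and $G_1(1.58)$ exceed $1.00001$.

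The only local minimum of $G_2$ is at the midpoint $1.61495$. The values of $G_2$ at $0$, $1.61495$ and $3$ all exceed $1.000003$.

The third measure comes from the example in~\cite[Section~4]{ABPR}, whose data we truncate as follows:
\begin{align*}
s&=0.566922911354028597253063984288,\\
x_1/\sqrt s&=2.136158312996343293255118207853,\\
x_2/\sqrt s&=4.839102843056887791479915396021,\\
y_0/\sqrt s&=0.265105956629305127248265706598,\\
y_1/\sqrt s&=1.911401795252911511956528743674,\\
y_2/\sqrt s&=4.794698404150611730189943290937,\\
p_1&=0.213442126353383698156928994202,\\
p_2&=0.001111452629339306467761299672,\\
r_1&=0.118630232100813900214596413307,\\
r_2&=0.000202709641268100348956448723.
\end{align*}
Let $x_0=0$, $p_0=1-p_1-p_2$ and $r_0=1-r_1-r_2$. Put
\[
w_i=\beta p_ie^{x_i^2/2},\qquad C_*(y)=\sum_iw_i\gamma(y-x_i),\qquad Q_*=\beta\sum_jr_j\delta_{y_j},
\]
and let $G_*$ correspond to $Q_*$. Substitution gives
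\begin{equation}\label{eq:res}
\begin{aligned}
|C_*(y_j)-1|,\ |G_*(x_j)-1|&<10^{-23}&&(j=0,1,2),\\
|C_*'(y_j)|,\ |G_*'(x_1)|,\ |G_*'(x_2)|&<10^{-13}&&(j=0,1,2).
\end{aligned}
\end{equation}
Apart from the two conditions on $G_*'$, these are Fix's optimality equations~\cite{Fix}, reported in~\cite{ABPR} to hold to $45$ places. The weights printed there agree with $\beta e^{x_i^2/2}$ to the accuracy needed in~\eqref{eq:res}.

Numerically, $x_1\approx1.608405$, $x_2\approx3.643568$ and $y_0\approx0.199610$. In the notation~\eqref{eq:G}, the first and last terms of $G_*$ have
\[(k_0,\lambda_0)\approx(1.06416,\,0.39922),\qquad(k_2,\lambda_2)\approx(107.57,\,7.22027).\]

Within $10^{-6}$ of the respective points we have $C_*''<-1/2$ and $G_*''>1/2$. By~\eqref{eq:res}, there is a local maximum of $C_*$ within $10^{-12}$ of each $y_j$, and a local minimum of $G_*$ within $10^{-12}$ of each of $x_1,x_2$. By the count above, $C_*$ has no other local maxima and $G_*$ has no other local minima. As $G_*(10.2)>1.2$, we conclude that
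\begin{equation}\label{eq:star}
C_*<1+1.1\cdot10^{-23}\ \text{ on }\R,\qquad G_*>1-1.1\cdot10^{-23}\ \text{ on }[0,10.2].
\end{equation}
Evaluation at the endpoints likewise gives $G_*>1+10^{-5}$ on $[3,3.64]$. Set
\[Q_3=(1+2\cdot10^{-23})Q_*+e^{-52}\delta_{10.2},\qquad Q_3'=(1-10^{-6})Q_3+10^{-6}Q_2.\]
Then $|Q_3|<\beta+5\cdot10^{-23}$ and $|Q_3'|<\beta-2\cdot10^{-10}$. The added atom alone gives $G\ge1$ on $[10.2,16]$. Hence, for $Q_1,Q_2,Q_3',Q_3$ respectively,
\begin{equation}\label{eq:G1}
G\ge1\quad\text{on}\quad[0,1.58],\quad[0,3],\quad[0,3.64],\quad[0,16].
\end{equation}

Each of these four measures also satisfies
\begin{equation}\label{eq:q1}
q\ge1\quad\text{on }[0,0.46].
\end{equation}
At the endpoints this follows from $G(0)\ge1$ and $G(0.46)>1.118>e^{0.46^2/2}$. In between, $q$ is concave: more than half of the mass lies in $[0.19,0.23]$, while $\gamma''<-1$ on $[-0.3,0.3]$ and $\gamma''<1$ everywhere.

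\subsection{Proof of Theorem~\ref{thm:sym}}
\noindent\emph{The upper bound.}
Fix a chain. If the oscillation of $\sigma$ on $[0,u]$ never reaches $0.92$, Lemma~\ref{lem:tools}(b) controls the chain with mass less than $1.06$. Otherwise, let $u_0$ be the first time it does. After a translation and a reflection, $\sigma([0,u_0])=[0,0.92]$ and $\sigma(u_0)=0.92$.

Let $u_1\le\infty$ be the first zero of $\sigma$ after $u_0$, and let $H\ge0.92$ be the supremum of $\sigma$ on $[u_0,u_1)$. The function $\sigma$ is $1$-Lipschitz and vanishes somewhere before $u_0$. Hence $\sigma(u)\le u$ for $u\ge u_0$, and $u_1\ge2H$. Every interval of the chain is thus of one of three types:
\[
\text{(I) }\ 0\le\sigma\le0.92;\qquad\text{(II) }\ 0\le\sigma\le\min(H,u);\qquad\text{(III) }\ u\ge2H+|\sigma|.
\]

Suppose first that $h\le H\le\omega$, where $(h,\omega)$ is $(0.92,1.4)$ or $(1.4,1.5)$. Translate the atom in Lemma~\ref{lem:tools}(b) so that it controls all sums in $[H-\omega,H]$. The remaining intervals are of type (III). For some $z>0$, each satisfies
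\[
\sigma=H-\omega-z,\quad u\ge h+\omega+z,\qquad\text{or}\qquad\sigma=H+z,\quad u\ge3h+z.
\]
Apply Lemma~\ref{lem:tools}(d) to the interval with sum $H-\omega$ and length $v=h+\omega$. Apply its reflection to the interval with sum $H$ and length $v=3h$. In both cases the hypotheses hold with $A=e^{-v(v+\omega)/4}$, because $v\ge\max(2.3,\,3\omega/2)$. By (a), we now control all intervals of the chain with $u\le U:=3(h+\omega)-1$. Adding the measure from (c), the total mass is at most
\[
e^{\omega^2/16}+\frac16\sum_{v\in\{h+\omega,\,3h\}}e^{-v(v+\omega)/4}+3e^{-U^2/4}.
\]
This is less than $1.1595$ in the first case and less than $1.1583$ in the second.

For $H\ge1.5$, choose a row of the following table with $h\le H\le h'$.
\[
\begin{array}{cc|ccc|l}
h&h'&Q&\tau&U&\text{bound for }\eqref{eq:total}\\ \hline
1.5&1.58&Q_1&2.05&8&1.1604\\
1.58&3&Q_2&2.36&8&1.160493\\
3&3.64&Q_3'&5&16&\beta\\
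3.64&\infty&Q_3&6.475&16&\beta+7.7\cdot10^{-21}
\end{array}
\]
Consider the intervals of the chain with $u\le U$. An interval of type (I) has the same sum as the one-point interval $\{\sigma/2\}$. An interval of type (II) has the same sum as $[0,\sigma]$ and is at least as long. Both are controlled, by~\eqref{eq:q1}, \eqref{eq:G1} and Lemma~\ref{lem:tools}(a). For the remaining intervals, it suffices by (a) to control
\[
[-t,h]\quad(h\le t\le U-h)\qquad\text{and}\qquad[-h,x]\quad(2h\le x\le U-h).
\]

Let $(k,\lambda)$ and $(k',\lambda')$ be the parameters of the first and last terms of $G$ in~\eqref{eq:G}, disregarding the atom at $10.2$. In each row,
\begin{align}
ke^{-(t+\lambda)^2/2}&\ge e^{-ht}&&(h\le t\le\tau),\label{eq:left}\\
k'e^{-(x-\lambda')^2/2}&\ge e^{-h(x-h)}&&(2h\le x\le U-h).\label{eq:right}
\end{align}
By concavity of the logarithms of the left sides, only the endpoints need checking. Since $G(h)\ge1$, inequality~\eqref{eq:left} controls $[-t,h]$ for $t\le\tau$. It also gives $G(-h)\ge e^{-h^2}$, so~\eqref{eq:right} controls the intervals $[-h,x]$.

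Put $v=\tau+h$ and $A=e^{-\tau^2/2-h\tau}$. Then $Aq(h)\ge e^{-v^2/2}$, and~\eqref{eq:left} gives
\[q(-\tau-z)\ge Ae^{-z^2-(2\tau+\lambda)z}\qquad(z\ge0).\]
In each row, $2\tau+\lambda\le4v/3$ and $3v-1\ge U$. Thus Lemma~\ref{lem:tools}(d) handles $[-t,h]$ for $\tau\le t\le U-h$. After adding the measure from (c), the whole chain is controlled with mass at most
\begin{equation}\label{eq:total}
|Q|+\tfrac16e^{-\tau^2/2-h\tau}+3e^{-U^2/4}.
\end{equation}
The middle term is less than $9.5\cdot10^{-4}$, $2.473\cdot10^{-4}$, $2\cdot10^{-13}$ and $7.63\cdot10^{-21}$ in the four rows. This gives the last column of the table, and so $e^{\alpha_0}\le\beta+7.7\cdot10^{-21}$.

\smallskip\noindent\emph{The lower bound.}
Take $x_0,x_1,x_2$ with weights $w_i$ and $\psi=0$. Add $x_3=-6.6$ with $w_3=0.9$ and $\psi(x_3)=6.6x_2$. Then~\eqref{eq:psi} holds. We claim that
\[C_*(y)+0.9\gamma(y+6.6)\le1+7.6\cdot10^{-21}\qquad(y\in\R).\]
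For $y\ge0.199$, use~\eqref{eq:star} and $\gamma(6.799)<8.4\cdot10^{-21}$. To the left of $0.199$ the function $C_*$ is increasing. On $[-2,0.199]$, use $C_*(0.199)<1-10^{-7}$ and $\gamma(4.6)<10^{-9}$. For $y\le-2$, use $C_*(-2)<0.02$.

Divide all four weights by $1+7.6\cdot10^{-21}$. Since $0.9e^{-6.6^2/2-6.6x_2}>1.12\cdot10^{-20}$, Lemma~\ref{lem:words} and~\eqref{eq:ABPR} give
\[
e^{\alpha_0}\ge\frac{\beta+1.12\cdot10^{-20}}{1+7.6\cdot10^{-21}}>\beta+2\cdot10^{-21}.
\]
This completes the proof.\qed

\smallskip
The sign of the fourth point matters. If $X\ge0$ and $\mathbb P(X=0)\ge1/2$, as in the examples of~\cite{ABPR}, one may take the chain $J(u)=[0,u]$. Then $Q_3$ and Lemma~\ref{lem:tools}(c) give $e^{\alpha(X)}<\beta+10^{-22}$. Such distributions therefore cannot form an extremizing sequence.

\section{Extremizing sequences}\label{sec:ext}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
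By the data-processing and triangle inequalities, $\sqrt F$ and $\sqrt D$ are Lipschitz in the quadratic Wasserstein distance. Hence $\cL$ is continuous, and $\cL(X)\le\alpha(X)\le\alpha_0$ for every $X$ of finite variance.

\smallskip\noindent\emph{Compactness.}
Rescale the $X_k$ so that $\cL(X_k)\to\alpha_0$, and translate so that their chains start at $J(0)=\{0\}$. Write $X=X_k$ and $u=|X-X'|$, so that $|X|\le u$. Fix an integer $U\ge3$.

Conditioned on $u\le U$, the pair $(X,X')$ is still an antitone coupling of equal laws. Take a probability measure that is nearly optimal in~\eqref{eq:F} for this conditional law, or any probability measure if the event is null. For each integer $j\ge U$, add mass $e^{-j^2/8}$ at both endpoints of $J(j)$. On the event $u>U$, the logarithm under the expectation in~\eqref{eq:L} is then at least $u^2/4-1\ge u^2/8$. Therefore
\[
\cL(X)\le\alpha_0+2\sum_{j\ge U}e^{-j^2/8}-\frac1{16}\,\E\bigl[u^2\mathbf 1_{u>U}\bigr].
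\]
It follows that the $X_k^2$ are uniformly integrable. A subsequence thus converges in the Wasserstein distance, and its limit attains $\alpha_0$.

\smallskip\noindent\emph{Atoms.}
Let $\cL(X)=\alpha_0$, and suppose that $X$ has a non-atomic part. An optimal $Y$ in~\eqref{eq:F} exists, by boundedness in $L^2$ and lower semicontinuity. Its law $Q$ is optimal on the right side of~\eqref{eq:F}, and its conditional law is the one described there. In particular, $\E[Y\mid X]=\Lambda'(X)/2$. By strict concavity of the logarithm, $q(X)$ does not depend on the choice of optimizer. By analyticity, neither does $\Lambda$.

Let $\chi$ be smooth and compactly supported, and let $Y_\varepsilon$ be optimal for $X_\varepsilon=X+\varepsilon\chi(X)$. For small $|\varepsilon|$ this change of variable is strictly increasing, so it preserves mutual information and the antitone coupling. Hence
\[
0\ge\cL(X_\varepsilon)-\cL(X)\ge\varepsilon\,\E\bigl[\chi(X)(X+X'-2Y_\varepsilon)\bigr]-O(\varepsilon^2).
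\]
The pairs $(X,Y_\varepsilon)$ are bounded in $L^2$, and their limits in law as $\varepsilon\to0$ are optimal for $X$. Using both signs of $\varepsilon$, we obtain
\begin{equation}\label{eq:EL}
\Lambda'(X)=X+\E[X'\mid X]\qquad\text{almost surely}.
\end{equation}

If $\Lambda'$ were constant, then $\operatorname{Var}(X+X')=2\operatorname{Cov}(X+X',X)=0$. This would give $D(X)=4\operatorname{Var}X$ and $\alpha(X)=0$. Thus $Q$ is not a point mass, and $\Lambda'$ is strictly increasing.

Outside the atoms of $X$, the variable $X'$ is almost surely a function of $X$. Where neither $X$ nor $X'$ is an atom, \eqref{eq:EL} gives $\Lambda'(X)=\Lambda'(X')$, so $X=X'$. By nestedness this can happen at only one value, so this event is null. Consequently, for some atom $a$, we have $\Lambda'(x)=x+a$ on an uncountable set, and hence everywhere. Then~\eqref{eq:EL} gives $\operatorname{Cov}(X,X')=0$, which is impossible for a non-constant antitone pair.

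Therefore $X$ is purely atomic. It has infinitely many atoms by~\cite[Proposition~4]{ABPR}.
\end{proof}

\section*{AI use disclosure}
This manuscript was produced by an AI system. The numerical evaluations were carried out without software.

\end{document}
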